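# Epipelagic Langlands parameters by local class field theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bushnell and Henniart described the Langlands parameter of a cuspidal representation of $\mathrm{GL}_n(F)$ of Swan conductor one by means of an explicit polynomial. We prove their description on the Galois side, using ramification groups and the norm map of one abelian extension.

Let $F$ be a non-Archimedean local field of residual characteristic $p$. A cuspidal representation $\pi$ of $\mathrm{GL}_n(F)$ is *epipelagic* when it has Swan conductor one. Its Langlands parameter $\sigma$ was described by Bushnell and Henniart [4]. The essential case is $n=Q=p^r$, $r\ge1$. Their main theorem, [4] 5.1, then gives the field cut out by the projective representation attached to $\sigma$.

We give a short proof of that theorem, for every $F$ and every $p$. We also recover its complement [4] 6.1 and the reduction of general $n$ to this case.

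**1.** The representation $\pi$ comes with a matrix $\alpha$. The theorem says that $\sigma$ first acquires $Q^2$ self-twists over the splitting field $T$ of
$$X^{Q^2-1}-(-1)^p(\det\alpha)^{Q-1},$$
and that the roots describe the non-trivial self-twists.

The proof in [4] starts from Koch's theory of primitive representations [14] and the conductor formula for pairs. It carries the problem to $\mathrm{GL}_Q$ over a tame extension, using tame lifting of simple characters, and there solves a conjugacy problem in a hereditary order.

Imai and Tsushima [12] take another route. They construct the parameters in the cohomology of Artin–Schreier sheaves and identify them by their determinants and local constants. That takes more machinery, but also yields a complete model of $\sigma$, which we do not attempt. Over $\bar{\mathbb F}_p((x))$ with $p$ odd, Gao [7] obtains the inertial image from an explicit model and Katz's rigidity theorem, recovering results of Katz and Tiep.

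**2.** Our argument has three steps. In §2, integrality of the Swan conductor on subspaces of $\operatorname{End}\sigma$ determines the projective image of inertia. In §3, we read $\det\alpha$ from the local constants of tame twists, and show that tame base change preserves it. This is the only use of $\pi$ in the main theorem.

In §4, we induce $\sigma|_{\mathcal W_T}$ from a character of an abelian extension $K/T$. To first order, the norm of $K/T$ is an additive polynomial $f$. After rescaling, the self-twists are the roots of the composite of $f$ with its adjoint. The two extreme coefficients of that composite give the theorem. We need no tame lifting, conductors of pairs, classification of primitive representations or cohomology, and no result of [4].

**3.** Several ingredients are borrowed. The first lemma of 2.1 is standard (see Katz [13] 1.14). The group theory of 2.2 is in the manner of Rigby [17] and Koch [14], and its eigenvalue argument is familiar from [2] 8.2. The results of §3 are special cases of work of Bushnell [1] and of Deligne and Henniart [6]; we include their short proofs.

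The closest precedent for §4 is Henniart's conductor bound ([10] 1.8, reworked in [5] 3.3). That argument also induces from a Lagrangian subgroup, and it estimates the level of units $g(y)/y$. Here we compute their leading term and compare it with the norm. Adjoints of additive polynomials go back to Ore [16], and Tsushima [20] uses additive polynomials to construct Galois representations. Section 5 is largely a compressed form of [4] §6.

## 1. Preliminaries and notation

**1.1.** All extensions of $F$ are finite and lie in a fixed separable closure. For such a field $L$, the symbols $\mathfrak o_L$, $\mathfrak p_L$, $\upsilon_L$ and $U^j_L=1+\mathfrak p_L^j$ have their usual meanings, and $\mu_L$ is the group of roots of unity of order prime to $p$. The Weil, inertia and wild inertia groups are $\mathcal W_L\supset\mathcal I_L\supset\mathcal P_L$. We write $\rho_L$ for the restriction of $\rho$ to $\mathcal W_L$. Representations are smooth and complex, and characters of $\mathcal W_L$ are regarded as characters of $L^\times$.

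Fix a character $\psi_F$ of $F$, trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$. Put $\psi_L=\psi_F\circ\mathrm{Tr}_{L/F}$.

**1.2.** We use the following facts from Serre [18], Chapters III–VI and XV.

(a) Let $\mathcal W_F^x$, $x>0$, be the upper ramification groups. The *slope* of an irreducible representation of $\mathcal I_F$ is the largest $x$ for which $\mathcal W_F^x$ acts non-trivially, or $0$ if there is none. The Swan conductor $\mathrm{sw}$ is additive, equals dimension times slope on irreducibles, and takes integer values. Restriction to a tame extension $L/F$ multiplies it by $e(L|F)$. For a wildly ramified character, it is the largest $m$ such that the character is non-trivial on $U^m_F$.

(b) If a finite Galois group $G$ has $G_1\ne1$, its last non-trivial ramification group is central in $G_1$.

(c) Let $K/L$ have ramification index $e$ and different $\mathfrak p_K^d$, so that $d=e-1$ in the tame case. Then $\mathrm{Tr}_{K/L}\,\mathfrak p_K^j=\mathfrak p_L^{\lfloor (j+d)/e\rfloor}$. If $K/L$ is totally ramified, then
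$$\mathrm{sw}(\mathrm{Ind}_{K/L}\,\tau)=\mathrm{sw}(\tau)+(d+1-e)\dim\tau .$$

(d) Say that an abelian extension $K/L$ with group $G$ *has jump one* if $G_1=G$ and $G_2=1$. Equivalently, every non-trivial character of $G$ has Swan conductor $1$. The property passes to subgroups and quotients of $G$. It implies $d=2|G|-2$ and $\mathrm N_{K/L}U_K^2\subset U_L^2$. For a prime element $\varpi$ of $K$, the relation
$$g(\varpi)\equiv\varpi+u_g\varpi^2\pmod{\mathfrak p_K^3}$$
defines an injective homomorphism $g\mapsto u_g$ from $G$ to the additive group of the residue field.

**1.3.** Let $\chi$ be a character of $L^\times$ with $m=\mathrm{sw}(\chi)\ge1$. Say that $\beta\in L^\times$ *represents* $\chi$ if $\chi(1+x)=\psi_L(\beta x)$ for $x\in\mathfrak p_L^m$. Such elements form one coset of $U^1_L$.

**Lemma.** *Let $K/L$, $e$, $d$ be as in* 1.2(c), *and put $m'=e(m+1)-d-1$. If $2m'>em$, then $\chi\circ\mathrm N_{K/L}$ has Swan conductor $m'$ and is also represented by $\beta$. This applies whenever $K/L$ is tame.*

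*Proof.* The trace maps $\mathfrak p_K^{m'}$ onto $\mathfrak p_L^m$ and $\mathfrak p_K^{m'+1}$ onto $\mathfrak p_L^{m+1}$. For $x\in\mathfrak p_K^{m'}$, the element $\mathrm N_{K/L}(1+x)-1-\mathrm{Tr}_{K/L}\,x$ of $L$ has valuation at least $2m'/e>m$. Hence $\chi(\mathrm N_{K/L}(1+x))=\psi_K(\beta x)$. In the tame case, $m'=em$. ∎

**1.4.** Local constants $\varepsilon(\rho,s,\psi_L)$ of Weil group representations are multiplicative in direct sums and inductive in degree zero [19].

Let $\pi$ be an irreducible cuspidal representation of $\mathrm{GL}_n(L)$, ramified if $n=1$. Its local constant is defined by the functional equation [8]
$$Z(\hat\Phi,\check\kappa,1-s)=\varepsilon(\pi,s,\psi_L)\,Z(\Phi,\kappa,s).\tag{1.4.1}$$
Here $\kappa$ is a matrix coefficient of $\pi$, $\check\kappa(g)=\kappa(g^{-1})$, $\Phi$ is a Schwartz function on $\mathrm M_n(L)$, and
$$Z(\Phi,\kappa,s)=\int\Phi(g)\kappa(g)\,|\det g|^{s+\frac{n-1}2}\,d^\times g,\qquad \hat\Phi(y)=\int\Phi(x)\,\psi_L(\operatorname{tr}xy)\,dx,$$
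with $dx$ self-dual.

The Langlands correspondence $\pi\mapsto{}^L\pi$ [9], [11], [15] is class field theory when $n=1$. It respects character twists and local constants, hence conductors, and $\det{}^L\pi$ is the central character $\omega_\pi$.

As in [4], an epipelagic representation $\pi$ of $\mathrm{GL}_n(F)$ is given together with a character that it contains,
$$\theta_\alpha(1+x)=\psi_F(\operatorname{tr}\alpha x),\qquad x\in\mathfrak q .$$
Here $\mathfrak q$ is the radical of a hereditary order $\mathfrak a\subset\mathrm M_n(F)$ of period $n$, and $\alpha\mathfrak q=\mathfrak a$. In particular, $\upsilon_F(\det\alpha)=-1$.

## 2. The projective image

Let $(\sigma,V)$ be an irreducible representation of $\mathcal W_F$ with $\mathrm{sw}(\sigma)=1$.

**2.1.** Write $\dim\sigma=eQ$, where $Q=p^r$ and $p\nmid e$.

**Lemma 1.** *The restriction of $\sigma$ to $\mathcal I_F$ is irreducible. Its restriction to $\mathcal P_F$ is a sum of $e$ distinct irreducible representations of dimension $Q$.*

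*Proof.* The irreducible $\mathcal I_F$-components are conjugate, so all have slope $1/eQ$. Their conductors are integers, so there is only one. The group $\sigma(\mathcal I_F)/\sigma(\mathcal P_F)$ is cyclic of order prime to $p$. By Clifford theory, the $\mathcal P_F$-components are distinct and their number is prime to $p$. Their common dimension is a power of $p$. ∎

*From here until 5.4, we assume $\dim\sigma=Q=p^r$ with $r\ge1$.* Thus $\mathcal P_F$ acts irreducibly. By 1.2(b) and Schur's lemma,
$$\sigma(\mathcal W_F^{1/Q})\ \text{is a non-trivial group of scalars.}\tag{2.1.1}$$
Let $\mathcal W_F$ act on $\operatorname{End}V$ by conjugation.

**Lemma 2.** *If an $\mathcal I_F$-stable subspace $M$ of $\operatorname{End}V$ contains a non-scalar, then*
$$1\le \mathrm{sw}(M)<\dim M/Q .$$

*Proof.* The group $\mathcal P_F$ acts non-trivially on $M$, so the integer $\mathrm{sw}(M)$ is positive. By (2.1.1), every slope of $M$ is less than $1/Q$. ∎

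In particular, $\sigma$ is primitive. Indeed, the projections onto the summands of a properly induced representation would span such a subspace, of dimension at most $Q$.

**2.2.** The kernel of $\mathcal W_F\to\mathrm{PGL}(V)$ is $\mathcal W_E$, for a finite Galois extension $E/F$. Let $T/F$ be its maximal tame subextension. In the terminology of [4], $E$ is the *p-kernel field* and $T$ the *imprimitivity field* of $\sigma$.

The group $\Pi=\mathrm{Gal}(E/T)$ is the image of $\mathcal P_F$ in $\mathrm{PGL}(V)$. Let $D(\sigma_T)$ be the group of characters $\Delta$ of $\mathcal W_T$ with $\Delta\otimes\sigma_T\cong\sigma_T$. These are the characters of $\mathcal W_T$ occurring in $\operatorname{End}V$.

For commuting elements $g,a\in\mathrm{PGL}(V)$ with lifts $\tilde g,\tilde a$, define a scalar $[g,a]$ by $\tilde g\tilde a\tilde g^{-1}=[g,a]\,\tilde a$. It is multiplicative in each variable.

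**Proposition.**

1. *The group $\Pi$ is elementary abelian of order $Q^2$, and the alternating pairing $[\ ,\ ]$ on it is nondegenerate.*
2. *The group $D(\sigma_T)$ is the dual of $\Pi$, and $\mathrm{Gal}(T/F)$ acts faithfully on it.*
3. *We have $e(T|F)=Q+1$. A root of unity of this order generates $\mathbb F_{Q^2}$ over $\mathbb F_p$.*
4. *Every non-trivial $\Delta\in D(\sigma_T)$ has Swan conductor $1$. Thus $E/T$ has jump one.*

*Proof.* Let $A$ be a minimal non-trivial $\mathcal I_F$-stable subgroup of the centre of the $p$-group $\Pi$. It is a simple module over $\mathbb F_p$ for a cyclic quotient of $\mathcal I_F$. We may therefore identify $A$ with a field $\mathbb F_{p^l}=\mathbb F_p(\zeta)$, on which a generator acts as multiplication by $\zeta$. Let $h$ be the order of $\zeta$.

Lift each $a\in A$ to $\tilde a\in\sigma(\mathcal P_F)$. The group $\Pi$ acts on the line $\mathbb C\tilde a$ by the character $\Delta_a=[\,\cdot\,,a]$. By Schur's lemma, the homomorphism $a\mapsto\Delta_a$ is injective. So the $\tilde a$ are linearly independent, and $l\le2r$. For $a\ne1$, the lines belonging to the $\mathcal I_F$-orbit of $a$ span a stable space $M_a$ of dimension $h$. Lemma 2 gives
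$$h>Q .$$

Commuting diagonalizable operators on $V$ span a space of dimension at most $Q$. Hence the $\tilde a$ do not all commute. The invariant pairing $[\ ,\ ]$ on $A$ is thus non-trivial, and it is nondegenerate by minimality.

The module $A$ is therefore self-dual, so $\zeta^{-1}$ is one of the eigenvalues $\zeta^{p^i}$, $i\in\mathbb Z/l\mathbb Z$. We may replace $i$ by $-i$, and so take $0\le i\le l/2$. As $h$ divides $p^i+1$,
$$Q<h\le p^i+1\le p^{l/2}+1\le Q+1 .$$
Consequently $h=Q+1$ and $l=2r$, and the $\tilde a$ form a basis of $\operatorname{End}V$.

Suppose that $g\in\mathrm{PGL}(V)$ centralizes $A$. By nondegeneracy, $[g,\cdot\,]=[a,\cdot\,]$ on $A$ for some $a\in A$. Then $a^{-1}g$ acts trivially on $\operatorname{End}V$, so $g=a$. It follows that $\Pi=A$ and that $\mathrm{Gal}(T/F)$ acts faithfully on $\Pi$. In particular $e(T|F)=h$. Since $\operatorname{End}V=\bigoplus_a\Delta_a$ over $\mathcal W_T$, we have proved (1)–(3).

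Finally, Lemma 2 gives $1\le\mathrm{sw}(M_a)<(Q+1)/Q$, so $\mathrm{sw}(M_a)=1$. Over $T$, the space $M_a$ has conductor $Q+1$. It is a sum of $Q+1$ wildly ramified characters, one of which is $\Delta_a$. Each of them therefore has conductor $1$. ∎

## 3. Tame twists

For a virtual representation $\rho$ of $\mathcal W_L$, we write $\gamma(\rho)=\gamma$ if $\gamma\in L^\times$ satisfies
$$\varepsilon(\phi\otimes\rho,s,\psi_L)=\phi(\gamma)^{-1}\,\varepsilon(\rho,s,\psi_L)$$
for every tamely ramified character $\phi$ of $L^\times$. When it exists, $\gamma(\rho)$ is well defined in $L^\times/U^1_L$. It is multiplicative in direct sums, and inductivity in degree zero gives
$$\gamma(\mathrm{Ind}_{K/L}\,\tau)=\mathrm N_{K/L}\,\gamma(\tau).$$

**3.1.** We need two values of this invariant.

**Lemma.**

1. *If $\pi$ is epipelagic and contains $\theta_\alpha$, then $\gamma({}^L\pi)=\det\alpha$.*
2. *If $\beta$ represents a wildly ramified character $\chi$ of $L^\times$, then $\gamma(\chi)=\beta$.*

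*Proof.* For (1), choose a coefficient $\kappa$ of $\pi$ equal to $\theta_\alpha$ on $1+\mathfrak q$. Let $\Phi$ be $\theta_\alpha^{-1}$ on $1+\mathfrak q$ and zero elsewhere. Then $Z(\Phi,\kappa,s)$ is a non-zero constant. The annihilator of $\mathfrak q$ under $\psi_F(\operatorname{tr}xy)$ is $\mathfrak a=\alpha\mathfrak q$, so $\hat\Phi$ is supported in $\alpha(1+\mathfrak q)$.

Now replace $\kappa$ by $(\phi\circ\det)\kappa$, with $\phi$ tame. Since $\det(1+\mathfrak q)\subset U^1_F$, the integral on the right of (1.4.1) is unchanged. The one on the left is multiplied by $\phi(\det\alpha)^{-1}$. This proves (1).

The same argument proves (2), with $\chi|_{U^m_L}$ in place of $\theta_\alpha$, where $m=\mathrm{sw}(\chi)$. The annihilator of $\mathfrak p_L^m$ is $\beta\mathfrak p_L$, so $\hat\Phi$ is supported in $\beta U^1_L$. ∎

**3.2.** Let $\sigma$ be as in 2.2.

**Proposition.** *The invariant $\gamma(\sigma)$ exists. For every tame extension $L/F$, we have $\gamma(\sigma_L)=\gamma(\sigma)$ in $L^\times/U^1_L$.*

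*Proof.* We first find an integral relation
$$\sigma=\sum_i n_i\,\mathrm{Ind}_{K_i/F}\,\chi_i$$
in which every $\chi_i$ is a wildly ramified character. After an unramified twist, we may assume $G=\sigma(\mathcal W_F)$ is finite ([3] 28.6). Its centre $Z$ acts by a character $\omega$. Use Brauer's theorem to express $\sigma$ in terms of monomial representations $\mathrm{Ind}_H^G\,\eta$, and take the part on which $Z$ acts by $\omega$. Each term becomes either zero or $\mathrm{Ind}_{HZ}^G\,\eta\omega$. The character $\eta\omega$ is wildly ramified by (2.1.1), as required.

It is now enough to treat $\rho=\mathrm{Ind}_{K/F}\,\chi$, where $\chi$ is wildly ramified and represented by $\beta$. Write $K\otimes_FL=\prod_jL_j$, a product of fields. By Mackey's formula, $\rho_L=\bigoplus_j\mathrm{Ind}_{L_j/L}(\chi\circ\mathrm N_{L_j/K})$. Each $L_j/K$ is tame, so $\beta$ represents $\chi\circ\mathrm N_{L_j/K}$ by 1.3 Lemma. By 3.1 Lemma,
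$$\gamma(\rho_L)=\prod_j\mathrm N_{L_j/L}\,\beta=\mathrm N_{K/F}\,\beta=\gamma(\rho).\qquad∎$$

## 4. The Langlands parameter

Let $\pi$ be an epipelagic representation of $\mathrm{GL}_Q(F)$ containing $\theta_\alpha$, where $Q=p^r$ and $r\ge1$. Put $\sigma={}^L\pi$. As in [4], we normalize $\psi_F$ so that $\psi_F(\zeta^p)=\psi_F(\zeta)$ for $\zeta\in\mu_F$.

**4.1.** The following is [4] 5.1 Theorem.

**Theorem.** *The splitting field over $F$ of*
$$X^{Q^2-1}-(-1)^p(\det\alpha)^{Q-1}\tag{4.1.1}$$
*is the imprimitivity field $T$ of $\sigma$. For each root $c$, there is a unique character $\Delta_c$ of $T^\times$ satisfying*
$$\Delta_c(1+y)=\psi_T(cy),\quad y\in\mathfrak p_T,\tag{4.1.2}$$
$$\Delta_c^p=1,\qquad\Delta_c|_{\mu_T}=1,\qquad\Delta_c(\det\alpha)=1.\tag{4.1.3}$$
*These characters are exactly the non-trivial elements of $D(\sigma_T)$.*

By 2.2 Proposition, $E$ is then the class field of the subgroup $\bigcap_c\operatorname{Ker}\Delta_c$ of $T^\times$. We prove the theorem in 4.2–4.4.

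**4.2.** Let $k$ be the residue field of $T$. We use the same letter for an element of $k$ and its lift to $\mu_T\cup\{0\}$. As $T/F$ is tame, $\psi_T$ induces a non-trivial character $\psi$ of $k$. It is the $e(T|F)$-th power of the composite of $\psi_F$ with the residual trace, so
$$\psi(a^p)=\psi(a),\qquad a\in k.\tag{4.2.1}$$

By 2.2 Proposition (4), each $\Delta\in D(\sigma_T)$ satisfies (4.1.2) for a unique class $c\in\mathfrak p_T^{-1}/\mathfrak o_T$. The map $\Delta\mapsto c$ is an injective homomorphism commuting with $\mathrm{Gal}(T/F)$. Let $C$ be its image, a group of order $Q^2$.

A generator of the inertia group of $T/F$ acts on $\mathfrak p_T^{-1}/\mathfrak o_T$ as multiplication by some $\zeta\in k$ of order $Q+1$. It preserves $C$, and $\mathbb F_p(\zeta)=\mathbb F_{Q^2}$. Hence
$$C\ \text{is a line over}\ \mathbb F_{Q^2}.\tag{4.2.2}$$

**4.3.** We identify this line. A non-zero class in $\mathfrak p_T^{-1}/\mathfrak o_T$ is also a coset of $U^1_T$.

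**Proposition.** *Every non-zero $c\in C$ satisfies $c^{Q^2-1}\equiv(-1)^p(\det\alpha)^{Q-1}\pmod{U^1_T}$.*

*Proof.* Let $K\subset E$ be the fixed field of a maximal isotropic subgroup of $\Pi$. Both $E/K$ and $K/T$ have degree $Q$ and jump one. The group $\sigma(\mathcal W_K)$ is abelian, so $\sigma_K$ contains a character $\chi$. Frobenius reciprocity and a comparison of dimensions give $\sigma_T=\mathrm{Ind}_{K/T}\,\chi$. By 1.2, $Q+1=\mathrm{sw}(\chi)+Q-1$, so $\mathrm{sw}(\chi)=2$.

Write $\mathrm N$ and $\mathrm{Tr}$ for the norm and trace of $K/T$. Choose a prime element $\varpi$ of $K$ and put $t=\mathrm N\varpi$, a prime element of $T$.

*The norm.* The elementary symmetric functions of the conjugates of $\varpi$ lie in $\mathfrak p_T$, and the last of them is $t$. Thus
$$\mathrm N(1+a\varpi)\equiv1+f(a)\,t\pmod{\mathfrak p_T^2},\qquad a\in k,$$
where $f(X)=\lambda X+\dots+X^Q\in k[X]$ and $\lambda$ is the residue of $\mathrm{Tr}(\varpi)/t$.

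Take the elements $u_g$, $g\in\mathrm{Gal}(K/T)$, of 1.2(d). Since $g(\varpi)/\varpi$ has norm $1$ and $\mathrm NU^2_K\subset U^2_T$, we have $f(u_g)=0$. So the roots of $f$ are simple and form an additive group. Therefore $\lambda\ne0$ and $f$ is an additive polynomial ([18] V §5), say $f=\sum_{i=0}^rf_iX^{p^i}$. Define its adjoint by
$$f^*(X)=\sum_{i=0}^rf_i^{1/p^i}X^{p^{r-i}}=X+\dots+\lambda X^Q .$$
Applying (4.2.1) to each term gives
$$\psi\big(z^Qf(a)\big)=\psi\big(f^*(z)\,a\big),\qquad a,z\in k.\tag{4.3.1}$$

*The character $\chi$.* By 1.2(c), $\psi_K$ is trivial on $t^{-1}\mathfrak p_K^2$. Also $\psi_K(a\varpi/t)=\psi(\lambda a)$ for $a\in k$. So $\chi$ is represented by $\beta=b/(t\varpi)$ for some $b\in k^\times$, and
$$\chi(1+a\varpi^2)=\psi(\lambda ba),\qquad a\in k.\tag{4.3.2}$$
By §3, both $\det\alpha$ and $\mathrm N\beta$ give $\gamma(\sigma_T)$. Hence
$$\det\alpha\equiv\mathrm N\beta=b^Qt^{-Q-1}\pmod{U^1_T}.\tag{4.3.3}$$

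*The self-twists.* Let $\Delta\in D(\sigma_T)$, and write its class in $C$ as $c=z^Q/t$ with $z\in k$. The character $(\Delta\circ\mathrm N)\chi$ occurs in $\sigma_K$, so it is a conjugate of $\chi$. That is, for some $g\in\mathrm{Gal}(K/T)$,
$$\Delta(\mathrm Ny)=\chi\big(g(y)/y\big),\qquad y\in K^\times .$$
Take $y=1+a\varpi$, so that $g(y)/y\equiv1+au_g\varpi^2\pmod{\mathfrak p_K^3}$. By (4.3.1) and (4.3.2), the identity becomes
$$\psi\big(f^*(z)\,a\big)=\psi(\lambda bu_ga),\qquad a\in k .$$
Thus $f^*(z)=\lambda bu_g$. As $f(u_g)=0$, the element $z$ is a root of
$$f\!\left(\frac{f^*(X)}{\lambda b}\right)=b^{-1}X+\dots+b^{-Q}X^{Q^2}.$$

As $\Delta$ varies, $z$ runs through a line over $\mathbb F_{Q^2}$, by (4.2.2). This accounts for all $Q^2$ roots. So, for any non-zero $z$ on the line, the polynomial equals $b^{-Q}(X^{Q^2}-z^{Q^2-1}X)$. Comparing coefficients of $X$ gives $z^{Q^2-1}=-b^{Q-1}$. By (4.3.3),
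$$c^{Q^2-1}\equiv(-1)^Q\big(b^Qt^{-Q-1}\big)^{Q-1}\equiv(-1)^p(\det\alpha)^{Q-1}\pmod{U^1_T}.\qquad∎$$

**4.4.** We finish the proof of the theorem. By 4.3 Proposition and Hensel's lemma, each of the $Q^2-1$ non-zero classes in $C$ contains exactly one root of (4.1.1). So the polynomial splits in $T$. Its roots correspond, through (4.1.2), to the non-trivial elements of $D(\sigma_T)$. The group $\mathrm{Gal}(T/F)$ permutes these faithfully, by 2.2 Proposition (2). Hence $T$ is the splitting field.

Every $\Delta\in D(\sigma_T)$ has $\Delta^p=1$, because $\Pi$ is elementary abelian. Let $y\in T^\times$ be fixed by the inertia group of $T/F$. Then $\Delta\mapsto\Delta(y)$, regarded as a character of $C$, is invariant under the element $\zeta$ of 4.2. It is therefore trivial on $(\zeta-1)C=C$. Taking $y\in\mu_T$ and $y=\det\alpha$, we obtain (4.1.3).

Finally, $\upsilon_T(\det\alpha)=-(Q+1)$ is prime to $p$. So $T^\times$ is generated by $U^1_T$, $\mu_T$, $\det\alpha$ and the $p$-th powers. Conditions (4.1.2) and (4.1.3) therefore determine $\Delta_c$. ∎

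## 5. The p-central character

We keep the notation of §4. The group $\mathcal W_E$ acts on $V$ through a character $\xi_\sigma$, called in [4] the *p-central character* of $\sigma$.

**5.1.** As $E/T$ is totally ramified of $p$-power degree, its norm induces an isomorphism $E^\times/U^1_E\to T^\times/U^1_T$. Choose $\beta_E\in E^\times$ with $\mathrm N_{E/T}\,\beta_E\equiv\det\alpha\pmod{U^1_T}$. Let $\Theta$ be the inertia subgroup of $\mathrm{Gal}(E/F)$. The following is [4] 6.1 Theorem.

**Theorem.** *The character $\xi_\sigma$ is fixed by $\Theta$, has Swan conductor $Q+1$, and satisfies*
$$\xi_\sigma(1+x)=\psi_E(\beta_E^Qx),\qquad x\in\mathfrak p_E^{Q+1}.$$
*These properties determine its restriction to $U^1_E$.*

**5.2.** The reciprocity map carries $\mathcal P_E$ onto $U^1_E$, so the theorem specifies $\xi_\sigma|_{\mathcal P_E}$. This is enough to recover $\sigma$.

**Corollary.** *The restriction $\sigma|_{\mathcal P_F}$ is the only irreducible representation of $\mathcal P_F$ containing $\xi_\sigma|_{\mathcal P_E}$. Among its extensions to $\mathcal W_F$, only $\sigma$ has determinant $\omega_\pi$ and local constant $\varepsilon(\pi,\frac12,\psi_F)$ at $s=\frac12$.*

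*Proof.* The representation of $\mathcal P_F$ induced by $\xi_\sigma|_{\mathcal P_E}$ has dimension $Q^2$ and contains $\sigma|_{\mathcal P_F}$ with multiplicity $Q$. This gives the first assertion.

By Schur's lemma, every extension has the form $\phi\otimes\sigma$ with $\phi$ tame. Equality of determinants gives $\phi^Q=1$, so $\phi$ is unramified. Equality of local constants gives $\phi(\det\alpha)=1$, so $\phi=1$. ∎

**5.3.** We prove 5.1 Theorem. Invariance under $\Theta$ holds because $\sigma(\mathcal W_E)$ consists of scalars.

With $K$, $\chi$, $\beta$ as in 4.3, we have $\xi_\sigma=\chi\circ\mathrm N_{E/K}$. Apply 1.3 Lemma with $m=2$, $e=Q$ and $d=2Q-2$, so that $m'=Q+1$. It shows that $\xi_\sigma$ has conductor $Q+1$ and is represented by $\beta$. By (4.3.3), $\mathrm N_{E/T}\,\beta\equiv(\det\alpha)^Q\pmod{U^1_T}$. Hence $\beta\equiv\beta_E^Q\pmod{U^1_E}$, which gives the formula.

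The quotient of two characters with the stated properties is fixed by $\Theta$ and trivial on $U_E^{Q+1}$. Some element of $\Theta$ acts on $\mathfrak p_E/\mathfrak p_E^2$ by a root of unity $\zeta$ of order $Q+1$. For $1\le j\le Q$, it acts on $U^j_E/U^{j+1}_E\cong k$ by $\zeta^j\ne1$, and so fixes no non-trivial character of that group. By descending induction on $j$, the quotient is trivial on $U^1_E$. ∎

**5.4.** To conclude, let $\pi$ be an epipelagic representation of $\mathrm{GL}_n(F)$ containing $\theta_\alpha$, with $n$ arbitrary. Write $n=eQ$ as in 2.1.

**Proposition.** *There is an element $\delta$ with $\delta^e=(-1)^{e-1}\det\alpha$ such that ${}^L\pi=\mathrm{Ind}_{F(\delta)/F}\,\tau$, where $\tau$ is irreducible, $\dim\tau=Q$, $\mathrm{sw}(\tau)=1$ and $\gamma(\tau)=\delta$.*

*Proof.* By 2.1 Lemma 1, the stabilizer of a $\mathcal P_F$-component of ${}^L\pi$ is $\mathcal W_{F'}$, where $F'/F$ is totally ramified of degree $e$. Its representation $\tau$ on that component induces ${}^L\pi$, and $\mathrm{sw}(\tau)=1$ by 1.2(c).

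By §3, $\gamma(\tau)$ exists and has norm $\det\alpha$ modulo $U^1_F$. In particular it has valuation $-1$, and its $e$-th power lies in $F^\times U^1_{F'}$. Since $U^1_{F'}$ is $e$-divisible, $\gamma(\tau)$ has a representative $\delta$ with $\delta^e\in F$. Then $F'=F(\delta)$ and $\mathrm N_{F'/F}\,\delta=(-1)^{e-1}\delta^e$. Multiplying $\delta$ by an element of $U^1_F$ makes this norm equal to $\det\alpha$. ∎

If $Q=1$, then $\tau$ is a character represented by $\delta$. If $Q>1$, Theorems 4.1 and 5.1 apply to $\tau$ with $\delta$ in place of $\det\alpha$, since their proofs use only the relation $\gamma(\sigma)=\det\alpha$. In either case, $\tau$ is known up to twisting by a tame character $\phi$ of $F(\delta)^\times$.

Such a twist multiplies the determinant of the induced representation by $\phi^Q|_{F^\times}$ ([3] 29.2) and its local constant by $\phi(\delta)^{-1}$. Both factors are trivial only when $\phi=1$. So $\omega_\pi$ and $\varepsilon(\pi,\frac12,\psi_F)$ again single out ${}^L\pi$.
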